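\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ww}{w_{\max}}
\newcommand{\caX}{\mathcal{X}}
\newcommand{\caY}{\mathcal{Y}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\oO}{\overline{O}}
\newcommand{\oQ}{\overline{Q}}
\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\anc}{anc}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\polylog}{polylog}

\title{Packing Small Items into $k$ Bins in $\ww^{k+O(1)}$ Time}
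\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study exact algorithms for \emph{Bin Packing} with a fixed number $k$ of bins, or equivalently, for makespan minimization on $k$ machines. The dynamic program from the 1960s takes $O(nt^{k-1})$ time for $n$ items and capacity $t$. For two bins, it is now known that $t$ can be replaced by the \emph{largest item size} $\ww$, which may be far smaller. For $k$ bins, the known bounds in terms of $\ww$ lose a constant factor or more in the exponent. An example is $\widetilde O(n\ww^{2k-2})$ (Bringmann, Hermelin, Koana, and Shabtay 2026). We remove this loss:
\begin{itemize}
\item Bin Packing with $k$ bins has a randomized algorithm in $O(n)+O_k(\ww^{k+O(1)})$ time. So do Multiple Subset Sum and makespan minimization on $k$ uniform machines.
\item Makespan minimization on $k$ \emph{unrelated} machines has a randomized algorithm in $O_k(n^{O(1)}\ww^{k+O(1)})$ time.
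\end{itemize}
The $O(1)$ terms are absolute constants. An exponent below $k-1$ would improve the classical dynamic program.

The algorithm isolates one solution and uses its uniqueness in two ways.
\begin{enumerate}
\item[(1)] The items in two different bins have no common subset sum. We show that they are therefore separated by a threshold of polylogarithmically many Fourier characters. Hence each state of a dynamic program can predict the rest of its own solution.
\item[(2)] If too many states make plausible predictions, then they can be spliced into new solutions. This leads to a pruning procedure that keeps about $\ww^k$ states and retains the correct one.
\end{enumerate}
\end{abstract}

\section{Introduction}

In \emph{Bin Packing with $k$ bins}, the input consists of $n$ items of sizes $w_1,\dots,w_n\in\Z^+$ and $k$ capacities $t_1,\dots,t_k$. We want to place every item in a bin so that bin $j$ receives total size at most $t_j$. For $k=2$ this contains Subset Sum. In scheduling language, the items are jobs and the bins are machines. The more general model of \emph{unrelated machines} lets job $i$ have a different size $p_{ij}$ on each machine $j$. We write $\ww$ for the largest size in the input, and treat $k\ge2$ as fixed.

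These problems are NP-hard, but they have pseudopolynomial algorithms. Dynamic programming (DP) over the vector of loads solves Bin Packing in $O(nt^{k-1})$ time, where $t=\max_j t_j$ \cite{Rot66,LM69}. The exponent $k-1$ has stood since the 1960s; see \cite{BDW26} for a recent account.

The capacity can be as large as $n\ww$, so one would like running times that depend on $\ww$ instead. For Subset Sum, Pisinger \cite{Pis99} obtained $O(n\ww)$ time. After a series of improvements (e.g., \cite{PRW21,CLMZ24,Jin23}), Jin and Mao \cite{JM26} and Chen, Mao, and Zhang \cite{CMZ26} recently reached $n+\ww^{1+o(1)}$. For two bins, then, the exponent of $\ww$ equals the classical exponent of $t$. We ask whether this remains true for more bins.
\begin{center}
\emph{Question: Can Bin Packing with $k$ bins be solved in $n^{O(1)}\ww^{k+O(1)}$ time?}
\end{center}
We first review the known bounds.

\paragraph{Dynamic programming.}
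Substituting $t\le n\ww$ gives $O(n^k\ww^{k-1})$ time, also for unrelated machines \cite{HS76}. For Bin Packing one can reduce $n$ to a polynomial in $\ww$, but the factor $n^k$ then multiplies the exponent by a constant. Bringmann, Hermelin, Koana, and Shabtay \cite{BHKS26} showed that on identical machines the partial loads can be kept within $O(\ww^2)$ of one another. This gives $\widetilde O(n\ww^{2k-2})$ time, even for objectives more general than makespan.

\paragraph{Integer programming.}
General integer programming methods solve these problems in time polynomial in $n$ and $\ww$, with an exponent of $\ww$ that depends on $k$ \cite{KK18,EW20,HS26}. Chen, Mao, and Zhang \cite{CMZ26} extended their Subset Sum algorithm to integer programs with few equations and bounded variables. This does not cover $k\ge3$ bins, because the choice among $k$ bins needs a separate constraint for each item size.

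\subsection{Our contribution}

We answer the question affirmatively. Throughout, $O_k(\cdot)$ hides a factor that depends only on $k$, while $O(1)$ in an exponent is an absolute constant. Our algorithms output only valid solutions, and find one with probability at least $2/3$ if one exists.

\begin{theorem}\label{thm:bin}
Bin Packing with $k$ bins can be solved by a randomized algorithm in time
\[O(n)+O_k\big(\ww^{k+O(1)}\big).\]
\end{theorem}

\begin{corollary}\label{cor:apps}
The same bound holds for makespan minimization on $k$ identical or uniform machines. It also holds for Multiple Subset Sum, which asks for the largest total size that can be packed into $k$ bins.
\end{corollary}

Both statements follow from our result for unrelated machines.

\begin{theorem}\label{thm:unrelated}
Given sizes $p_{ij}\in\{0,\dots,\ww\}$ for $i\in[n]$ and $j\in[k]$, and an interval for each machine, one can find an assignment that puts every load in its interval by a randomized algorithm in time
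\[O_k\big(n^{O(1)}\ww^{k+O(1)}\big).\]
\end{theorem}

By binary search, this also minimizes the largest load or maximizes the smallest one. Since we may assume $\ww\le t$, an exponent below $k-1$ in Theorem~\ref{thm:bin} would improve the classical DP. We have not optimized the additive constant in our exponent, and we leave open whether $k-1+o(1)$ is attainable.

\subsection{Technical overview}

Suppose the DP processes the jobs in random order, as in \cite{BC23,HX24}. The partial loads of a solution then stay within about $\sqrt n\,\ww$ of their expectations, so the table has about $n^{k/2}\ww^k$ entries. Our task is to remove the factor $n^{k/2}$. We first add a random coordinate to make the solution unique.

\paragraph{Predicting the solution.}
In a unique solution, no jobs can be exchanged between two machines without changing the sum. So the two corresponding multisets have no common subset sum. Applying additive combinatorics to such a pair of multisets is an idea from the Knapsack algorithms of Jin \cite{Jin23} and Chen, Lian, Mao, and Zhang \cite{CLMZ24}, who use it to bound the number of distinct sizes. We draw a different conclusion: some Fourier character distinguishes the two multisets. It follows that the solution has a description of polylogarithmic length, up to polylogarithmically many errors. Such a description can be learned from a random sample. Each DP state thus predicts how the remaining jobs are assigned, and we discard the state if its predicted total is far from the target.

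\paragraph{Pruning by splicing.}
The remaining states can still be numerous, since each prediction has its own sampling error. However, the difference between the sampling errors of two states is essentially a short combination of the \emph{moves} in which they differ. Up to such combinations, all states lie in a box with about $\ww^k$ points.

We group the states into cells accordingly. We then splice states together, following one prediction for a while and switching to another one in the same cell. Every switch causes an error in the sum, but it also provides moves that can be made in both directions. If these moves could repair the errors, we would obtain a second solution. So, near the correct state, the available moves generate a much smaller sumset. We recurse with these moves and with smaller cells. After $O_k(1)$ levels each cell is a single point, and a packing argument bounds the number of cells.

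\subsection{Further related works}

Bin Packing with unary input is W[1]-hard when parameterized by $k$ \cite{JKMS13}. Bringmann, D\"urr, and W\k{e}grzycki \cite{BDW26} give reductions from satisfiability to Bin Packing and to several scheduling problems. Our results do not rely on any hardness assumption.

The algorithms of \cite{JM26,CMZ26} also alternate between repairing an error with a small reserve of items and passing to a smaller structure. They use the structure theorem of Conlon, Fox, and Pham \cite{CFP23} and coverings of convex bodies. We share this principle with them, but use only dissociated sets and Ruzsa's packing argument (see \cite{TV06}). The Fourier-analytic study of subset sums goes back at least to Alon and Freiman \cite{AF88}. We also use the minimax-and-sampling form of boosting \cite{Imp95}, Occam's razor \cite{BEHW87}, and Cohen's random ranks for reachability \cite{Coh97}.

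\subsection{Paper organization}

Section~\ref{sec:prelim} lists standard tools and reduces our theorems to a problem with a unique solution. Section~\ref{sec:predict} shows how to predict this solution. Section~\ref{sec:dp} gives the DP, assuming a pruning lemma, which we prove in Section~\ref{sec:prune}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and tools}

Let $[n]=\{1,\dots,n\}$. We work on a word RAM in which every input number fits in a word. For a set $Q$ of integer vectors with $0\in Q=-Q$, let $rQ$ be the set of sums of $r$ elements of $Q$, with repetitions allowed. The \emph{span} of a finite set of vectors is the set of its combinations with coefficients in $\{-1,0,1\}$. A set is \emph{dissociated} if its subset sums are distinct. Adding a vector outside the span keeps a set dissociated.

\begin{lemma}[Bernstein's inequality]\label{lem:bernstein}
Let $Y$ be a sum of independent mean-zero variables of absolute value at most $b$ and total variance at most $\sigma^2$. Then $\Pr[|Y|\ge y]\le2\exp(-y^2/(2\sigma^2+by))$.
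\end{lemma}

\begin{lemma}[Steinitz lemma \cite{GS80}]\label{lem:steinitz}
In a $d$-dimensional normed space, vectors of norm at most $1$ with sum zero can be ordered so that all prefix sums have norm at most $d$.
\end{lemma}

If the sum is $u$ instead, then subtracting the mean gives an order in which all prefix sums have norm at most $\|u\|+2d$.

\begin{lemma}[Isolation lemma \cite{MVV87}]\label{lem:iso}
Give the elements of an $N$-element set independent uniform weights from $[4N]$. Any fixed nonempty family of subsets has a unique member of minimum weight with probability at least $3/4$.
\end{lemma}

\subsection{Reduction to a unique solution}

Let $d=k+1$, and let $e_0,\dots,e_k$ be the unit vectors of $\Z^d$.

\begin{prob}[\textsc{UniqueAssignment}]\label{prob:unique}
We are given vectors $a(i,j)=r_{ij}e_0+p_{ij}e_j$ for $i\in[n]$ and $j\in[k]$, where $r_{ij}\in[4nk]$ and $p_{ij}\in\{0,\dots,\ww\}$, and a target $\bt\in\Z^d$. We are promised that exactly one $x^*\in[k]^n$ satisfies $\sum_i a(i,x_i^*)=\bt$. The task is to find $x^*$.
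\end{prob}

\begin{theorem}\label{thm:unique}
\textsc{UniqueAssignment} can be solved in $O_k(n^{O(1)}\ww^{k+O(1)})$ time with probability at least $9/10$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unrelated} assuming Theorem~\ref{thm:unique}]
We may assume that the interval of machine $j$ is $[l_j,u_j]\subseteq[0,n\ww]$, with integer endpoints. Add $u_j-l_j$ jobs that have size $1$ on machine $j$ and size $0$ elsewhere, and require the load to be exactly $u_j$. For the enlarged instance, choose the $r_{ij}$ at random, and try every possible value of coordinate $0$ of the target. We stop each run at its time bound and check its output. If the instance is feasible, then by Lemma~\ref{lem:iso} some run satisfies the promise with probability at least $3/4$.
\end{proof}

For Bin Packing, a folklore exchange argument bounds the number of items.

\begin{lemma}\label{lem:kernel}
Suppose size $s$ occurs at least $k\ww$ times and $t_j\ge\ww^2+\ww$. Then deleting one item of size $s$ and decreasing $t_j$ by $s$ gives an equivalent instance.
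\end{lemma}
\begin{proof}
It suffices to turn any packing into one with an item of size $s$ in bin $j$. If there is none, then another bin has at least $\ww$ such items. If bin $j$ has room, move one of them there. Otherwise bin $j$ has load above $\ww^2$, so it holds at least $s$ items. Among any $s$ of them, some nonempty subset has sum $qs$ for an integer $q\le\ww$. Exchange this subset for $q$ items of size $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bin} and Corollary~\ref{cor:apps}]
Count the items of each size in $O(n+\ww)$ time. For each pair $(s,j)$, apply Lemma~\ref{lem:kernel} as often as possible, using $O(1)$ arithmetic operations. Afterwards, either every size occurs fewer than $k\ww$ times, or every capacity is below $\ww^2+\ww$. So either at most $2k\ww^2$ items remain, or the instance is infeasible. Now apply Theorem~\ref{thm:unrelated}.

For uniform machines with speeds $\sigma_j$, let $C=\sum_iw_i/\sum_j\sigma_j$. Fill machine $j$ greedily up to load $\sigma_jC$. The leftover items have total size below $k\ww$, and we put them on the fastest machine. Thus the optimum lies between $C$ and $C+k\ww/\max_j\sigma_j$. A machine $j$ that attains it has an integer load in $[\sigma_jC,\sigma_jC+k\ww]$, which leaves $O(k^2\ww)$ candidates.

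For Multiple Subset Sum, the optimum is either $\sum_iw_i$ or within $k\ww$ of $\sum_jt_j$. A value of at least $v$ is attainable exactly when all items fit after adding a bin of capacity $\sum_iw_i-v$. In both problems we test every candidate, amplifying the success probability by repetition.
\end{proof}

\paragraph{Conventions.}
The rest of the paper proves Theorem~\ref{thm:unique}. Let $Z=\max\{n,\ww\}$. We assume that $Z$ is large in terms of $k$, since otherwise brute force takes $O_k(1)$ time. We write $\polylog$ for any quantity bounded by $(\log Z)^{c}$, where $c$ depends only on $k$.

For an assignment $x$ of some of the jobs, let $\Sigma(x)=\sum_ia(i,x_i)$. A \emph{move} is a vector $a(i,j')-a(i,j)$. Every move has norm at most $1$ in the norm
\[\|u\|=\max\{|u_0|/(4nk),\ |u_1|/\ww,\dots,|u_k|/\ww\}.\]
For $\rho\ge1$ we have
\begin{equation}\label{eq:box}
|\{u\in\Z^d:\|u\|\le\rho\}|\le(3\rho)^d\cdot4nk\,\ww^k.
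\end{equation}
A dissociated set of $r$ moves has $2^r$ subset sums of norm at most $r$. By \eqref{eq:box}, its size is at most some integer $\ell=O_k(\log Z)$, which we fix.

\section{Exchange arguments meet Fourier analysis}\label{sec:predict}

In this section we show that $x^*$ is close to an assignment with a short description. Let $\Gamma=(\Z/Z^2\Z)^3$, and set
\[m=\lceil\log_2|\Gamma|\rceil,\qquad \eta=\frac1{16m},\qquad q=\lceil4\eta^{-2}\ln(16m|\Gamma|)\rceil,\qquad K=5(mq)^2.\]
For an ordered pair of distinct machines $(j,j')$, associate with job $i$ the element
\[g_i=(p_{ij},\ p_{ij'},\ r_{ij'}-r_{ij})\in\Gamma.\]
Two sets of jobs are \emph{matched} if they have $m$ elements each and the same sum of the $g_i$. Since $8kZm<Z^2$, the sums then agree over the integers. Hence matched sets have the same sum of the moves $a(i,j')-a(i,j)$.

A distribution on jobs is \emph{smooth} if no job has probability above $1/K$. For a character $\chi$ of $\Gamma$, write $\widehat\mu(\chi)=\E_{i\sim\mu}\chi(g_i)$.

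\begin{lemma}[Common subset sums]\label{lem:fourier}
Let $\mu,\mu'$ be smooth distributions on disjoint sets of jobs $A,A'$. If $|\widehat\mu(\chi)-\widehat{\mu'}(\chi)|\le\eta$ for all $\chi$, then there are matched sets $S\subseteq A$ and $S'\subseteq A'$.
\end{lemma}
\begin{proof}
Draw $m$ groups of $q$ independent samples from each distribution. With probability at least $4/5$, all sampled jobs are distinct. Let $\mu_1,\dots,\mu_m$ and $\mu'_1,\dots,\mu'_m$ be the empirical distributions of the groups. By Hoeffding's inequality, a given Fourier coefficient of a given group deviates from its mean by more than $\eta$ with probability at most $4e^{-q\eta^2/4}$. These probabilities sum to at most $1/2$. So we can fix disjoint groups such that, for every $\chi$, all $2m$ coefficients are within $2\eta$ of $\widehat\mu(\chi)$.

Pick a uniform job from each group. The probability that the two resulting sets are matched is
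\[\frac1{|\Gamma|}\sum_\chi\prod_{l=1}^m\widehat{\mu_l}(\chi)\,\overline{\widehat{\mu'_l}(\chi)}.\]
The trivial character contributes $1$ to the sum. If $|\widehat\mu(\chi)|\ge1/2$, then the argument of the product has absolute value at most $2m\arcsin(4\eta)\le\pi/4$, so its real part is positive. Otherwise the product has absolute value at most $(5/8)^{2m}<1/|\Gamma|$. The probability is therefore positive.
\end{proof}

For each of the functions $\pm\operatorname{Re}\chi$ and $\pm\operatorname{Im}\chi$, fix a rational approximation with values in $[-1,1]$, of $O(\log Z)$ bits, and with error at most $\eta/10$. Call the resulting family $\Phi$. A \emph{rule} is a pair $(f,\theta)$, where $f$ is an average of $\lceil10^3\eta^{-2}\ln(4Z)\rceil$ members of $\Phi$, and $\theta\in[-2,2]$ is a multiple of $\eta/16$. For job $i$, the rule prefers $j$ to $j'$ if $f(g_i)>\theta$, and prefers $j'$ otherwise.

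A choice of one rule for each pair $j<j'$ defines an assignment $y\in[k]^n$. Job $i$ goes to the machine that is preferred to all others, or to machine $1$ if there is none. Let $\caY$ be the set of all such assignments. It depends only on the instance, and $\log|\caY|=\polylog$.

\begin{lemma}[Prediction]\label{lem:predict}
Given an assignment $x$ of a set $P\subseteq[n]$, one can in expected time $Z^{O(1)}$ either report failure or find $y\in\caY$ that differs from $x$ on at most $k^2K$ jobs of $P$. If $x=x^*|_P$, failure is never reported.
\end{lemma}
\begin{proof}
Fix $j<j'$, and let $A,A'$ be the sets of jobs that $x$ assigns to $j,j'$. It suffices to find a rule that prefers the wrong machine for fewer than $2K$ jobs of $A\cup A'$. If one of the sets has fewer than $K$ jobs, take a constant rule. Otherwise, use linear programming to find a convex combination $f$ of $\Phi$ that maximizes
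\[\min_{\mu,\mu'}\big(\E_{i\sim\mu}f(g_i)-\E_{i\sim\mu'}f(g_i)\big),\]
where $\mu,\mu'$ range over the smooth distributions on $A,A'$. Report failure if the value is below $\eta/2$.

Suppose $x=x^*|_P$. Then $A$ and $A'$ contain no matched sets, since exchanging them would give a second solution. By Lemma~\ref{lem:fourier}, every pair $\mu,\mu'$ is distinguished by some member of $\Phi$ with gap at least $\eta/\sqrt2-\eta/5\ge\eta/2$. By the minimax theorem, we do not fail.

Now take $\mu$ uniform on the $K$ jobs of $A$ with the smallest values of $f$, and $\mu'$ uniform on the $K$ jobs of $A'$ with the largest values. Let $\theta$ be the midpoint of the two means. Then $f\ge\theta+\eta/4$ on $A$ and $f\le\theta-\eta/4$ on $A'$, with fewer than $K$ exceptions on each side. Round $\theta$ to a multiple of $\eta/16$, and replace $f$ by an average of independent samples from the convex combination. By Hoeffding's inequality, with probability at least $1/2$ no value $f(g_i)$ changes by more than $\eta/16$. We resample until this holds.
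\end{proof}

\section{The dynamic program}\label{sec:dp}

We fix the following parameters, in this order:
\begin{gather*}
\Lambda=2k^2K+8\ln(Z^{10}|\caY|),\qquad T=d^2(d+2),\\
D=\lceil10T(2d\ell+1)(1+(k+10)\ln Z)\rceil,\qquad B=D^T,\qquad V=Z^9\ww^k.
\end{gather*}
Note that $\Lambda$, $D$, and $B$ are $\polylog$. A further parameter $U=\polylog$ is chosen in Lemma~\ref{lem:regular}.

\subsection{The pruning lemma}

Let $P,F_1,\dots,F_B,H_1,\dots,H_B$ be disjoint sets of jobs. The set $P$ will consist of the jobs already processed. The other $2B$ sets are called \emph{blocks}, and $H$ denotes their union. A \emph{state} is an assignment of $P\cup H$. It is \emph{rigid} if no other assignment of $P\cup H$ has the same sum. For a \emph{cut} $c\in\{0,\dots,B\}$, define
\[P_c=P\cup F_1\cup\dots\cup F_B\cup H_1\cup\dots\cup H_c,\qquad \key_c(x)=\Sigma(x|_{P_c}).\]

An \emph{$M$-system} is a sequence of $M\ge1$ sets, called \emph{layers}, each consisting of at most $\ell$ moves. It \emph{covers} a vector that lies in the span of at least $M/2$ of its layers. The set of covered vectors is symmetric and contains $0$.

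\begin{definition}[Regular family]\label{def:regular}
A family $\caX$ of states is \emph{regular} if its members have distinct restrictions to $P$, and the following hold for all $x,x'\in\caX$, where $v_i=a(i,x_i)-a(i,x'_i)$.
\begin{enumerate}
\item[(R1)] For every cut $c$, there are real numbers $\xi_i$ and a real vector $u$ with
\[\key_c(x)-\key_c(x')=\sum_{i\in H}\xi_iv_i+u,\qquad \|\xi\|_2\le U,\qquad\|u\|\le U.\]
\item[(R2)] Take any $M$-system, any $X\subseteq H$, and any $c\in[B]$. Let $A$ be the set of $i\in H$ for which $v_i$ is not covered. If $|A|\ge U(M+|X|)$, then there are $m$-element sets $S\subseteq(A\cap F_c)\setminus X$ and $S'\subseteq(A\cap H_c)\setminus X$ with $\sum_{i\in S}v_i=\sum_{i\in S'}v_i$. Moreover, the pair $(x'_i,x_i)$ is the same for all $i\in S\cup S'$.
\end{enumerate}
\end{definition}

For a fixed pair of machines, the moves use only three coordinates. So the sets in (R2) can be found in $Z^{O(1)}$ time by the textbook DP.

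\begin{lemma}[Pruning]\label{lem:prune}
Given a regular family $\caX$ of at most $2kV$ states, a randomized algorithm outputs at most $V$ of them in $Z^{O(1)}V$ time. Each rigid state of $\caX$ is output with probability at least $9/10$.
\end{lemma}

\subsection{Random blocks give regular families}

Let $0<\tau\le1/2$, and let $P$ contain each job independently with probability $\tau$. Put $\pi=\tau/(40B\Lambda)$. To \emph{sample blocks}, place each job outside $P$ independently into at most one block, choosing each block with probability $\pi/(1-\tau)$. Unconditionally, a job lands in each block with probability $\pi$, and in $H$ with probability $\pi_H=\tau/(20\Lambda)$.

A state $x$ is \emph{plausible} if there is $y\in\caY$ that agrees with $x$ on $H$, differs from it on at most $k^2K$ jobs of $P$, and satisfies $\|\Sigma(y)-\bt\|\le\Lambda/\tau$.

\begin{lemma}\label{lem:regular}
There is $U=\polylog$ such that, with probability at least $1-Z^{-10}$ over $P$ and the blocks, (R1) and (R2) hold for all pairs of plausible states.
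\end{lemma}
\begin{proof}
Let $U'\ge\max\{d,\Lambda\}$ be a sufficiently large $\polylog$ quantity. We take a union bound over all $y,y'\in\caY$. Put $v_i=a(i,y_i)-a(i,y'_i)$ for every $i\in[n]$.

\emph{Proof of (R1).} Rescale the coordinates so that $\|\cdot\|$ is the maximum norm. Each job lies in $P_c$ with probability $\tau_c\le2\tau$. Define
\[f=\sum_{i\in P_c}v_i-\tau_c\sum_{i=1}^nv_i,\qquad C=U'I+\pi_H\sum_{i=1}^nv_iv_i^\top,\qquad C_H=U'I+\sum_{i\in H}v_iv_i^\top.\]
The vectors $\tilde v_i=C^{-1/2}v_i$ satisfy $\|\tilde v_i\|_2^2\le d/U'$ and $\pi_H\sum_i\tilde v_i\tilde v_i^\top\preceq I$. We apply Lemma~\ref{lem:bernstein} twice.
\begin{itemize}
\item For an entry of $C^{-1/2}(C_H-C)C^{-1/2}$, we may take $b=\sigma^2=d/U'$. Its absolute value exceeds $1/(2d)$ with probability at most $2e^{-U'/(12d^3)}$.
\item For a coordinate of $C^{-1/2}f$, we may take $b=1$ and $\sigma^2=40\Lambda$. Its absolute value exceeds $U'$ with probability at most $2e^{-U'/81}$.
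\end{itemize}
For large $U'$, with probability at least $1-Z^{-11}$ none of these events occurs for any $y,y',c$. Then $C_H\succeq C/2$, and hence $f^\top C_H^{-1}f\le2d(U')^2$. Put $z=C_H^{-1}f$ and $\xi_i=\langle v_i,z\rangle$. We obtain
\[f=\sum_{i\in H}\xi_iv_i+U'z,\qquad \|\xi\|_2^2+U'\|z\|_2^2=f^\top C_H^{-1}f\le2d(U')^2.\]
If $y,y'$ witness that $x,x'$ are plausible, then $\key_c(x)-\key_c(x')$ differs from $f$ by a vector of norm at most $2k^2K+4\Lambda$. This gives (R1) for large $U$.

\emph{Proof of (R2).} We may assume $M\le n$. Fix an $M$-system and a pair $(j,j')$. Let $A^\circ$ be the set of $i\in[n]$ such that $(y'_i,y_i)=(j,j')$ and $v_i$ is not covered. Let $\phi$ be the real or imaginary part of a character, and let $J$ be a block. By Lemma~\ref{lem:bernstein},
\begin{equation}\label{eq:sample}
\Big|\sum_{i\in A^\circ\cap J}\phi(g_i)-\pi\sum_{i\in A^\circ}\phi(g_i)\Big|\le\frac{\eta\pi|A^\circ|}{100}+MU'
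\end{equation}
fails with probability at most $2e^{-\eta MU'/201}$. There are at most $(nk^2+1)^{\ell M}$ $M$-systems. So for large $U'$, with probability at least $1-Z^{-11}$, inequality \eqref{eq:sample} holds for all choices at once.

Now suppose $|A|\ge U(M+|X|)$. For some pair $j\ne j'$ we have $|A^\circ\cap H|\ge|A|/k^2$. Taking $\phi=1$ in \eqref{eq:sample} gives $|A^\circ\cap H|\le2B(2\pi|A^\circ|+MU')$. For a large enough $U=\polylog$, it follows that
\[\pi|A^\circ|\ge(100/\eta)(MU'+|X|+K).\]
So even after $X$ is deleted from $A^\circ\cap J$, the left side of \eqref{eq:sample} is at most $\eta\pi|A^\circ|/50$. This includes the case $\phi=1$. Thus $(A^\circ\cap J)\setminus X$ has at least $K$ jobs, and the mean of each $\phi$ on it is within $\eta/20$ of the mean on $A^\circ$. Apply Lemma~\ref{lem:fourier} to the uniform distributions on these sets for $J=F_c$ and $J=H_c$.
\end{proof}

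\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:unique} assuming Lemma~\ref{lem:prune}]
Give each job an independent uniform time in $[20n^2]$. With probability at least $39/40$ the times are distinct; otherwise we give up. We process the jobs with time at most $10n^2$ in order, and maintain a list of assignments of the processed set $P$. Initially the list holds the empty assignment. A job with time $20n^2\tau$ is processed as follows.
\begin{enumerate}
\item Add the job to $P$, and extend each assignment in the list in all $k$ ways.
\item For each assignment, compute $y$ by Lemma~\ref{lem:predict}. Delete the assignment if this fails or if $\|\Sigma(y)-\bt\|>\Lambda/\tau$.
\item Run $\lceil100\ln Z\rceil$ independent trials. In a trial, sample blocks, extend each assignment to $H$ by its $y$, and apply Lemma~\ref{lem:prune} to the resulting states.
\item Keep the assignments that were output in at least half of the trials.
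\end{enumerate}
Apply Lemma~\ref{lem:regular} with a union bound over the $10n^2$ values of $\tau$ and all trials. With probability $1-o(1)$, all families in Step 3 are regular. The list then has at most $2V$ members after Step 4, and the expected total time is $Z^{O(1)}V$. We stop if the time exceeds $Z$ times this bound.

We show that $x^*|_P$ stays in the list. Fix $\tau$ and some $y\in\caY$ that differs from $x^*$ on more than $\Lambda/\tau$ jobs. By the Chernoff bound, the probability that at most $k^2K\le\Lambda/2$ of these jobs lie in $P$ is at most $e^{-\Lambda/8}\le Z^{-10}/|\caY|$. So with probability $1-o(1)$, at every step the prediction $y$ of $x^*|_P$ differs from $x^*$ on at most $\Lambda/\tau$ jobs. In particular, it passes Step 2.

The blocks are sampled after $y$ is computed. They contain a job on which $y$ is wrong with probability at most $(\Lambda/\tau)\cdot2\pi_H=1/10$. Otherwise the state of $x^*|_P$ is $x^*|_{P\cup H}$, which is rigid because $x^*$ is unique. So the probability that a trial is regular and loses this state is at most $1/5$. By Hoeffding's inequality, this happens in at least half of the trials with probability at most $Z^{-18}$.

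We process the other jobs in the same way, in decreasing order of time. The two final lists contain the two parts of $x^*$. After sorting them by sum, we find a pair whose sums add up to $\bt$. The total failure probability is at most $1/40+o(1)$.
\end{proof}

\section{Pruning}\label{sec:prune}

This section proves Lemma~\ref{lem:prune}. Let $G$ be the least power of two with $G\ge Z^{1/d}$. For $s\ge0$ define
\[M_s=G^{2s+8},\qquad L_s=G^{s+6}=G\sqrt{M_{s+1}}.\]
Also put $\Theta=\max\{6U,\ m+1,\ (B+2)\ell+1\}$, rounded up to an integer. The values $s\in[d]$ are called \emph{scales}. Roughly, a move of scale $s$ is one that can be supplied $M_s$ times, and we will need about $L_s$ such moves. Note that $M_{d+1}\ge n$ and $M_{d+1}=Z^{O(1)}$. Since $Z$ is large, each $\polylog$ quantity below is at most $G$.

We build a tree of depth $T$. All nodes at depth $h$ use a common interval $I_h$ of $D^{T-h}+1$ consecutive cuts, starting with $I_0=\{0,\dots,B\}$. A node holds a nonempty subfamily of $\caX$. It also holds an \emph{outer set} $\oO_s(i)\subseteq[k]$ for each scale $s$ and each job $i\in H$. We maintain the invariant that every state $x$ of a node at depth $h$ satisfies
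\begin{equation}\label{eq:outer}
|\{i\in H:x_i\notin\oO_s(i)\}|\le\Theta^{2h}M_s\qquad\text{for all }s\in[d].
\end{equation}
The root holds all of $\caX$, and its outer sets equal $[k]$. Sections~\ref{sec:cells} and~\ref{sec:children} describe the work at one node. Sections~\ref{sec:count} and~\ref{sec:survive} give the analysis.

\subsection{Reserves, anchors, and cells}\label{sec:cells}

\paragraph{Reserves.}
For each scale $s$ separately, we build $(B+2)\Theta^{2h}M_s$ \emph{reserves}, one after another. A reserve is a dissociated set of moves from distinct jobs, and starts empty. We scan the jobs not yet used at this scale. If job $i$ has $j,j'\in\oO_s(i)$ such that $a(i,j')-a(i,j)$ is outside the current span, we add this move and mark $i$ as used. A reserve thus uses at most $\ell$ jobs.

The \emph{inner set} $O_s(i)$ is empty if $i$ was used at scale $s$, and equals $\oO_s(i)$ otherwise. By the choice of $\Theta$, each state of the node satisfies
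\begin{equation}\label{eq:inner}
|\{i\in H:x_i\notin O_s(i)\}|\le\Theta^{2h+1}M_s.
\end{equation}
Let $Q_s$ consist of $0$ and all moves $a(i,j')-a(i,j)$ with $j,j'\in O_s(i)$. Define $\oQ_s\supseteq Q_s$ in the same way from the outer sets. By construction, \emph{$Q_s$ lies in the span of every reserve of scale $s$}.

\paragraph{Anchors.}
Define the \emph{length} of $u\in\Z^d$ as
\[\len(u)=\min\Big\{\sum_{s=1}^d\frac{n_s}{L_s}:\ u\in n_1Q_1+\dots+n_dQ_d\Big\},\]
where the $n_s$ are nonnegative integers and $\min\emptyset=\infty$. Length is symmetric and subadditive. Fix any state $\hat x$ of the node.

\begin{lemma}\label{lem:anchor}
For each state $x$ of the node and each cut $c$, one can compute in $Z^{O(1)}$ time integer vectors $\anc_c(x)$ and $\corr_c(x)$ such that
\[\key_c(x)-\key_c(\hat x)=\anc_c(x)+\corr_c(x),\qquad\|\anc_c(x)\|\le L_0,\qquad\len(\corr_c(x))\le1.\]
\end{lemma}
\begin{proof}
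Apply (R1) to $x$ and $\hat x$. Put job $i\in H$ into group $s$ if $s$ is the largest scale with $x_i,\hat x_i\in O_s(i)$, and into group $0$ if there is no such scale. By \eqref{eq:inner} and $M_{d+1}\ge n$, group $s$ has at most $2\Theta^{2h+1}M_{s+1}$ jobs. By Cauchy--Schwarz, the sum of $|\xi_i|$ over group $s$ is at most $\polylog\cdot\sqrt{M_{s+1}}\le L_s/(4d)$. Hence the following linear program, with variables $\zeta_{s,v}\ge0$ for $s\in[d]$ and $v\in Q_s$, is feasible:
\[\sum_{s,v}\zeta_{s,v}/L_s\le1,\qquad\Big\|\key_c(x)-\key_c(\hat x)-\sum_{s,v}\zeta_{s,v}v\Big\|\le L_0/2.\]
A vertex solution has at most $2d+1\le L_0/2$ nonzero variables. Take $\corr_c(x)=\sum_{s,v}\lfloor\zeta_{s,v}\rfloor v$.
\end{proof}

\paragraph{Cells.}
Let
\[\Ball(\rho)=\{u\in\Z^d:\len(u)\le\rho,\ \|u\|\le\rho L_0\},\qquad\vol(\rho)=|\Ball(\rho)|.\]
These sets are symmetric, and $\Ball(\rho)+\Ball(\rho')\subseteq\Ball(\rho+\rho')$. Put $\gamma=Z^{1/T}$ and $R=T(d+7)$. The node chooses a \emph{radius} $\rho=16^e$, with an integer $e$ satisfying $(T-h)R<e\le(T-h+1)R$, such that
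\begin{equation}\label{eq:doubling}
\vol(8\rho)\le\gamma\vol(\rho/2).
\end{equation}
Such a radius exists. Otherwise, multiplying the $R$ reversed inequalities would give a ball of radius $O_k(1)$ with more than $\gamma^R=Z^{d+7}$ points, contrary to \eqref{eq:box}. Note that $16\le\rho=O_k(1)$, and that a child has a smaller radius than its parent.

For each $c\in I_h$ we partition the states into \emph{cells}. While an unassigned state $x$ remains, we make it the \emph{center} of a new cell. This cell receives all unassigned $x'$ with $\anc_c(x')-\anc_c(x)\in\Ball(\rho)$. Two states in the same cell at cut $c$ satisfy
\begin{equation}\label{eq:cell}
\len(\key_c(x)-\key_c(x'))\le2\rho+2.
\end{equation}
Also, the sets $\anc_c(x)+\Ball(\rho/2)$ are disjoint for distinct centers $x$ at cut $c$.

\subsection{Records and children}\label{sec:children}

Suppose $h<T$. Form a directed acyclic graph whose vertices are the cells at all cuts of $I_h$. For each state $x$ and each $c$ with $c-1,c\in I_h$, add an arc $(x,c)$ from the cell of $x$ at cut $c-1$ to its cell at cut $c$. A path describes a spliced assignment, which follows $x$ on $H_c$ when it uses the arc $(x,c)$. We now keep track of the freedom that such assignments have.

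A \emph{record} consists of a state $o$, called its \emph{origin}, and an $M_s$-system for each scale $s$. The layers of this system are dissociated subsets of $Q_s$. Each vector in a layer comes with a \emph{gadget}, described next. An arc $(x,c)$ is \emph{gaining} for a record if, for some scale $s$, at least $\frac12\Theta^{2h+2}M_s$ jobs $i\in H$ have their move $v_i=a(i,x_i)-a(i,o_i)$ not covered by the system of scale $s$.

\paragraph{Extending a record.}
Given a gaining arc, we extend a copy of the record at one such scale $s$. Apply (R2) to $x$, $o$, and the old system $M_s/2$ times. Each time, let $X$ contain the jobs where $x_i$ or $o_i$ is outside $O_s(i)$, and the jobs returned by earlier applications. This is allowed because
\[U(M_s+|X|)\le U(1+2\Theta^{2h+1}+m)M_s\le\tfrac12\Theta^{2h+2}M_s.\]
We obtain $M_s/2$ disjoint pairs $(S,S')$, which are the new gadgets. For each one, pick a job $i\in S$ and call $v_i\in Q_s$ its \emph{generator}. More than half of the old layers do not span this generator. So we can greedily add the generators to $M_s/2$ distinct layers while keeping all layers dissociated.

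Suppose an assignment agrees with $o$ on $S$ and with $x$ on $S'$. We then say that the gadget is \emph{ready}. To \emph{switch} a job of the gadget means to change its machine from $o_i$ to $x_i$ or back. A ready gadget has three uses:
\begin{itemize}
\item switching all its jobs changes the assignment but not its sum;
\item switching only the picked job adds the generator;
\item switching all its other jobs subtracts the generator.
\end{itemize}

\paragraph{Labels.}
We create records level by level. The \emph{sources} of level $0$ are the cells at the first cut of $I_h$. Each gets a record with empty layers, whose origin is the center of the cell.

Suppose the sources of level $l$ and their records are known. Order these sources uniformly at random. For a cell that is reachable from some of them, possibly by an empty path, its \emph{$l$-label} is the record of the first such source. Consider the arcs that are gaining for the $l$-label of their tail. Their heads are the sources of level $l+1$. Each of these gets its record by extension along one such arc.

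An extension at scale $s$ adds $M_s/2$ vectors, and the layers of that scale hold at most $\ell M_s$ vectors. So all levels are at most $2d\ell$. The \emph{label} of a cell is its $l$-label for the largest $l$ for which it has one. Records created at different sources or levels count as different.

By induction on the level, the label of a cell comes with a path to that cell. This path starts at the cell of the origin at the first cut, and contains all arcs used to extend the record. These arcs have different cuts, so all gadgets of a record are disjoint.

\paragraph{Children.}
After all labels at depth $h$ are computed, split $I_h$ into $D$ equal intervals that overlap only in their endpoints. Choose $I_{h+1}$ uniformly among them. For each record, collect the states whose cells have this label at \emph{every} cut of $I_{h+1}$. If there are any, they form a child. All other states are discarded. For a record with origin $o$, the outer sets of the child are
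\[\oO'_s(i)=\{j\in O_s(i):\ a(i,j)-a(i,o_i)\text{ is covered by the record's system of scale }s\}.\]

We check the invariant. A state of the child has an arc inside $I_{h+1}$. This arc is not gaining for the record, since otherwise its head would have a label of a higher level. By \eqref{eq:inner}, the state is outside its new outer sets on at most $(\Theta^{2h+1}+\frac12\Theta^{2h+2})M_s$ jobs. This proves \eqref{eq:outer} at depth $h+1$.

We use primes for the objects of a child. We have
\begin{equation}\label{eq:nested}
Q'_s\subseteq\oQ'_s\subseteq Q_s\subseteq\oQ_s.
\end{equation}
Hence $\len\le\len'$, and each ball of the child lies in the parent's ball of the same radius. Moreover, every element of $\oQ'_s$ is a sum of two vectors covered by the record at scale $s$.

\paragraph{Output.}
A node is \emph{trivial} if $\oQ_s=\{0\}$ for all $s$. For every trivial node at depth $T$, we output the centers of its cells at the first cut of $I_T$.

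\subsection{Counting the cells}\label{sec:count}

For a node $\nu$, let $N_{\nu,c}$ be its number of cells at cut $c$. Let $\rho_\nu$ and $\vol_\nu$ be its radius and volume function.

\begin{lemma}\label{lem:count}
For every depth $h$ and every $c\in I_h$,
\[\sum_{\nu\text{ at depth }h}N_{\nu,c}\,\vol_\nu(\rho_\nu/2)\le\gamma^hZ^8\ww^k\le V.\]
\end{lemma}
\begin{proof}
At the root, the disjoint balls around the anchors of the centers consist of vectors of norm at most $(1+\rho)L_0$. Since $L_0^d=O_k(Z^6)$, the bound follows from \eqref{eq:box}.

For the inductive step, let $c\in I_{h+1}$, and consider a cell at cut $c$ of a node at depth $h$. The cell has one label, so at most one child contains states from it. Let $x,x'$ be centers of that child at cut $c$ that lie in this cell. Then
\[\anc'_c(x)-\anc'_c(x')=\key_c(x)-\key_c(x')-\corr'_c(x)+\corr'_c(x').\]
This vector has norm at most $2L_0$. By \eqref{eq:cell} and \eqref{eq:nested}, its length in the parent is at most $2\rho+4$. So the disjoint sets $\anc'_c(x)+\Ball'(\rho'/2)$ of all these centers lie in one translate of $\Ball(2\rho+4+\rho'/2)\subseteq\Ball(8\rho)$. By \eqref{eq:doubling}, their total size is at most $\gamma\vol(\rho/2)$. Summing over all cells and nodes completes the proof.
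\end{proof}

In particular, at most $V$ states are output.

\begin{lemma}\label{lem:time}
The tree can be built in $Z^{O(1)}V$ time.
\end{lemma}
\begin{proof}
Nodes at the same depth have disjoint families. So computing anchors, propagating labels, and testing arcs take $Z^{O(1)}|\caX|$ time in total, once we know which moves each record covers.

For $\rho\ge1$, we enumerate $\Ball(\rho)$ by Dijkstra's algorithm from $0$. A step in $Q_s$ costs $1/L_s$, and we keep only vectors with cost at most $\rho$ and norm at most $\rho L_0+2d$. By Lemma~\ref{lem:steinitz}, this finds the whole ball. It takes $Z^{O(1)}\vol(2\rho)$ time.

Consider a node whose radius is known. Forming a cell takes $Z^{O(1)}\vol(\rho)$ time, using a search tree of the anchors. A cell is the source of at most $2d\ell+1$ records. The span of each of their layers lies in $\ell Q_s\subseteq\Ball(1)$, so listing these spans takes $Z^{O(1)}\vol(1)$ time.

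The node has at most $N_{\nu,c}$ children, for any $c\in I_{h+1}$. The spans of a child's reserves also lie in the parent's $\Ball(1)$. The balls that a child explores while choosing its radius have radius at most $16^{(T-h)R+1}\le\rho$, so they lie in the parent's $\Ball(\rho)$.

By \eqref{eq:doubling}, all this work takes $Z^{O(1)}\sum_{c\in I_h}N_{\nu,c}\vol_\nu(\rho_\nu/2)$ time. Lemma~\ref{lem:count} bounds the sum over all nodes. Finally, the reserves and the radius of the root take $Z^{O(1)}V$ time by \eqref{eq:box}.
\end{proof}

\subsection{Rigid states survive}\label{sec:survive}

We first show that the random intervals rarely discard a given state.

\begin{lemma}\label{lem:stay}
Each state of $\caX$ reaches depth $T$ with probability at least $9/10$.
\end{lemma}
\begin{proof}
Suppose $x$ is in a node at depth $h<T$. Fix a level $l$ and condition on its sources. There are at most $(B+1)|\caX|\le Z^{k+10}$ of them. The set of sources that reach the cell of $x$ at cut $c$ grows with $c$. List the sources in the order in which they enter this set, breaking ties arbitrarily. The $r$-th one precedes all earlier ones in the random order with probability $1/r$. So the $l$-label along $x$ appears or changes at most $1+(k+10)\ln Z$ times in expectation.

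Summing over the levels, the label along $x$ changes at most $D/(10T)$ times in expectation. Each change lies inside exactly one of the $D$ candidates for $I_{h+1}$. So $x$ is discarded at this depth with probability at most $1/(10T)$.
\end{proof}

It remains to show that a rigid state ends in a trivial node. Put $\lambda_h=2^{T-h}G\ell$. Define the \emph{potential} of a node $\nu$ at depth $h$ as
\[\Psi(\nu)=\prod_{s=1}^d|\lambda_h\oQ_s|.\]

\begin{lemma}[Splicing]\label{lem:splice}
If a nontrivial child $\nu'$ of $\nu$ contains a rigid state, then $\Psi(\nu')<\Psi(\nu)/G$.
\end{lemma}
\begin{proof}
Let $x$ be the rigid state, let $h$ be the depth of $\nu$, and put $\lambda=\lambda_{h+1}\ge G\ell$. Suppose the conclusion fails. By \eqref{eq:nested}, no factor of the potential increases from $\nu$ to $\nu'$. Hence
\begin{equation}\label{eq:stall}
|2\lambda\oQ_s|\le G\,|\lambda\oQ'_s|\qquad\text{for every }s\in[d].
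\end{equation}
We construct two different assignments of $P\cup H$ with sum $\Sigma(x)$, which is a contradiction.

\paragraph{Step 1: splice.}
Let $c_0$ be the first cut of $I_h$, and take any $c_1\in I_{h+1}$. The record of $\nu'$ labels the cell of $x$ at cut $c_1$. Let $(x^c,c)$, for $c_0<c\le c_1$, be the arcs of the associated path. Let $x^{c_0}$ be the origin, and put $x^{c_1+1}=x$. Define $z$ to agree with the origin on $P_{c_0}$, with $x^c$ on $H_c$ for $c_0<c\le c_1$, and with $x$ on the remaining blocks. All gadgets of the record are ready in $z$. By telescoping,
\[\Sigma(x)-\Sigma(z)=\sum_{c=c_0}^{c_1}\big(\key_c(x^{c+1})-\key_c(x^c)\big).\]
The states $x^c$ and $x^{c+1}$ share a cell at cut $c$. By \eqref{eq:cell}, this error is therefore a sum of at most $(B+1)(2\rho+2)L_s$ elements of $Q_s$ for each scale $s$. We will add these elements to $\Sigma(z)$ one at a time, in increasing order of scale.

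A job is \emph{touched} once we have used a reserve or a gadget that contains it. Since $\nu'$ is nontrivial, its record covers a nonzero vector, so it has a gadget. We set one gadget aside and count its jobs as touched from the start. We will check that, while we work at scale $s$,
\begin{equation}\label{eq:touched}
\text{at most }M_s/4\text{ jobs are touched.}
\end{equation}

\paragraph{Step 2: add one element $v\in Q_s$.}
The initial $z$ is made from at most $B+1$ states of $\nu$. By \eqref{eq:outer}, it has $z_i\notin\oO_s(i)$ on at most $(B+1)\Theta^{2h}M_s$ jobs. The reserves of $\nu$ at scale $s$ use disjoint sets of jobs. By \eqref{eq:touched}, at least $3M_s/4\ge G$ of them contain no such job and no touched job. Take $G$ of these reserves.

Each of them spans $v$. So each has two settings of its jobs within their outer sets, \emph{off} and \emph{on}, such that changing from off to on adds $v$. Let $\alpha_r\in\ell\oQ_s$ be the change of $\Sigma(z)$ caused by setting the $r$-th reserve to off. Put $\sigma_r=\alpha_1+\dots+\alpha_r\in\lambda\oQ_s$ for $0\le r\le G$. The $G+1$ sets $\sigma_r+\lambda\oQ'_s$ lie in $2\lambda\oQ_s$. By \eqref{eq:stall}, two of them intersect. So there are $r<r'$ with
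\[\sigma_{r'}-\sigma_r\in2\lambda\oQ'_s.\]
Set the reserves $r+1,\dots,r'-1$ to off, and set reserve $r'$ to on. This adds $v+\sigma_{r'}-\sigma_r$ to $\Sigma(z)$.

The unwanted term $\sigma_{r'}-\sigma_r$ is a sum of $4\lambda$ vectors covered by the record at scale $s$. We subtract them one by one. Each lies in the span of at least $M_s/2$ layers, and the gadgets of different layers are disjoint. By \eqref{eq:touched}, one of these layers has only untouched gadgets. They are still ready, so we can use them to subtract the vector. Altogether we have added exactly $v$.

\paragraph{Step 3: conclude.}
Step 2 touches at most $G\ell+8\lambda\ell m=G\cdot\polylog$ jobs. So the number of jobs touched up to the end of scale $s$ is at most
\[2m+\sum_{s'\le s}(B+1)(2\rho+2)L_{s'}\cdot G\cdot\polylog\ \le\ G^{s+8}\ \le\ M_s/4.\]
This proves \eqref{eq:touched}. At the end, $\Sigma(z)=\Sigma(x)$. The gadget that we set aside is still ready, and switching all its jobs gives a second assignment with this sum.
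\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
Lemmas~\ref{lem:count} and~\ref{lem:time} give the bounds on output size and time. Let $x$ be a rigid state. By Lemma~\ref{lem:stay}, it reaches a node at depth $T$ with probability at least $9/10$. We show that it is then output.

By \eqref{eq:box}, each factor of the root's potential is at most $Z^{d+2}$. So this potential is at most $Z^{d(d+2)}\le G^T$. Suppose the final node of $x$ is nontrivial. Then so are all its ancestors, by \eqref{eq:nested}. Applying Lemma~\ref{lem:splice} $T$ times shows that its potential is below $1$, which is impossible.

So the node is trivial. There only the zero vector has finite length, so by \eqref{eq:cell} the states in a cell have equal keys. Suppose another state $x'$ shares a cell with $x$ at cut $c$. Then the assignment that follows $x'$ on $P_c$ and $x$ elsewhere has sum $\Sigma(x)$. It differs from $x$ on $P$, contradicting rigidity. Hence $x$ is alone in its cell, and it is output.
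\end{proof}

\end{document}
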